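\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{q}{Question}
\numberwithin{equation}{section}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\kx}{k[\mathbf{x}]}
\newcommand{\e}{\mathbf{e}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Totally wild coordinates in three variables: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14R10; Secondary 13F20}
\maketitle

\section*{Introduction}

Let $k$ be a field of characteristic zero, and let
$\kx=k[x_1,x_2,x_3]$. For a $k$-subalgebra $R$ of $\kx$, we write
$\Aut(\kx/R)$ for the group of $R$-algebra automorphisms of $\kx$.
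We identify $\phi\in\Aut(\kx/k)$ with the triple
$(\phi(x_1),\phi(x_2),\phi(x_3))$, and call the entries of such a
triple \emph{coordinates}. An automorphism is \emph{elementary} if it
fixes two of the variables. The affine and the elementary
automorphisms generate a subgroup $\T(k,\x)$, whose elements are
called \emph{tame}. All other automorphisms are called \emph{wild}.

Nagata \cite{Nagata} conjectured in 1972 that
\[
(x_1-2fx_2-f^2x_3,\ x_2+fx_3,\ x_3),\quad\text{where }f=x_1x_3+x_2^2,
\]
is wild, and Shestakov and Umirbaev \cite{SU1,SU2} proved it.
Umirbaev and Yu \cite{UY} showed further that neither of the first two
entries occurs in any tame automorphism. In the monograph \cite{K3},
Kuroda introduced stronger notions. A coordinate $g$ is
\emph{totally wild} if the group
\[
\Aut(\kx/k[g])\cap\T(k,\x)
\]
is trivial, and \emph{quasi-totally wild} if this group is finite.

Kuroda found such coordinates by replacing $x_2^2$ in Nagata's example
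with a polynomial $\theta(x_2)$ of degree $d$. His main result on this
subject \cite[Chapter~6, Theorem~1.1]{K3} determines the group above
for the first coordinate when $d\geq 9$ and $d\neq 10,12$. He counts
it among the hardest results of the monograph, and he left the case of
Nagata's own coordinate open. We know of no other proof of this
theorem, and of no treatment of the remaining degrees.

The purpose of this paper is to give a short proof of Kuroda's theorem,
which at the same time extends it to every $d\geq 2$
(Theorem~\ref{thm:main}). The other subjects of \cite{K3}, namely
automorphisms in two variables over a domain and locally nilpotent
derivations of rank three, are not treated here.

No result of \cite{K3} is used. Our one external tool is the general
reduction theorem for tame automorphisms from \cite{K2}, on which the
original proof also rests. Two devices are taken from Kuroda's proof.
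We normalize an automorphism $\phi$ by a triangular one, and we
estimate degrees in $k[\phi(x_2),\phi(x_3)]$ by the Shestakov-Umirbaev
inequality. That inequality is effective only when the form
$\dd\phi(x_2)\wedge\dd\phi(x_3)$ has large degree. In
\cite[Chapter~6, Section~3]{K3}, this degree is bounded from below
under additional hypotheses, by a case analysis. The new point is that
two applications of the chain rule give a sufficient bound with no such
hypotheses (Lemma~\ref{lem:key}). This replaces the analysis of initial
forms and locally nilpotent derivations in that section. It also
replaces the numerical case distinctions of
\cite[Chapter~5, Lemma~2.3]{K3}, from which the restrictions on $d$
arise.

In Section~\ref{sect:main}, we state the theorem and reduce it to a
proposition. Section~\ref{sect:SU} collects what we need from the
Shestakov-Umirbaev theory. In Section~\ref{sect:I}, we prove the
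proposition for $d\geq 4$, and this completes the proof of Kuroda's
theorem. Section~\ref{sect:II} is needed only for the new cases
$d=2,3$.

\section{Main result}\label{sect:main}

Fix $\theta\in k[z]$ of degree $d\geq 1$. We put
$f=x_1x_3+\theta(x_2)$ and
\[
y_1=x_1+\frac{\theta(x_2)-\theta(y_2)}{x_3},\qquad
y_2=x_2+fx_3,\qquad y_3=x_3.
\]
These polynomials satisfy
\begin{equation}\label{eq:f}
f=y_1y_3+\theta(y_2).
\end{equation}
Hence $k[y_1,y_2,y_3]$ contains $f$, $x_2=y_2-fy_3$ and
$x_1=y_1+(\theta(y_2)-\theta(x_2))/y_3$. Thus $(y_1,y_2,y_3)$ is an
automorphism. It is denoted by $\sigma_\theta$ in \cite{K3}, and is
Nagata's automorphism when $\theta=z^2$. Our object is the group
\[
G_\theta=\Aut(\kx/k[y_1])\cap\T(k,\x).
\]

There is a unique $\kappa\in k$ for which
$\theta(z)=\sum_{i=0}^d u_i(z-\kappa)^i$ with $u_i\in k$ and
$u_{d-1}=0$. We set
\[
T_\theta=\{\zeta\in k^\times\mid \zeta^{2i-1}=1
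\text{ for all }i\geq 1\text{ with }u_i\neq 0\}.
\]
For $\zeta\in T_\theta$, consider the formulas
\begin{equation}\label{eq:phi}
\begin{aligned}
\phi_\zeta(x_3)&=\zeta x_3,\\
\phi_\zeta(x_2)&=\zeta^2(x_2-\kappa)+\zeta(\zeta-1)u_0x_3+\kappa,\\
\phi_\zeta(x_1)&=x_1+
\frac{\zeta\theta(x_2)-\theta(\phi_\zeta(x_2))+(1-\zeta)u_0}{\zeta x_3}.
\end{aligned}
\end{equation}

\begin{thm}\label{thm:main}
The formulas \eqref{eq:phi} define an element $\phi_\zeta$ of
$G_\theta$, and $\zeta\mapsto\phi_\zeta$ is an injective group
homomorphism $T_\theta\to G_\theta$. It is an isomorphism whenever
$d\geq 2$.
\end{thm}

Kuroda's theorem is this statement with ``$d\geq 2$'' replaced by
``$d\geq 9$ and $d\neq 10,12$''. Since $T_\theta$ consists of
$(2d-1)$-th roots of unity, we obtain the following.

\begin{cor}\label{cor:main}
For $d\geq 2$, the coordinate $y_1$ is quasi-totally wild. It is
totally wild exactly when $T_\theta=\{1\}$. In particular, the tame
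automorphisms fixing the first coordinate of Nagata's automorphism are
the maps $(x_1,\zeta^2x_2,\zeta x_3)$ with $\zeta\in k$ and $\zeta^3=1$.
\end{cor}

We begin with the first assertion of the theorem. For
$\zeta\in T_\theta$, define $\psi_\zeta\in\Aut(\kx/k[y_1])$ by
\begin{equation}\label{eq:psi}
\psi_\zeta(y_2-\kappa)=\zeta^2(y_2-\kappa),\qquad
\psi_\zeta(y_3)=\zeta y_3.
\end{equation}
Clearly, $\zeta\mapsto\psi_\zeta$ is an injective homomorphism. By the
definition of $T_\theta$, the map $\psi_\zeta$ multiplies
$\theta(y_2)-u_0$ by $\zeta$. By \eqref{eq:f}, it then multiplies
$f-u_0$ by $\zeta$, and so it multiplies
\[
x_2-\kappa+u_0x_3=(y_2-\kappa)-(f-u_0)y_3
\]
by $\zeta^2$. Together with $x_1=(f-\theta(x_2))/x_3$, this shows that
$\psi_\zeta$ is given by \eqref{eq:phi}. In particular,
$\psi_\zeta(x_1)-x_1$ lies in $\kx\cap k(x_2,x_3)=k[x_2,x_3]$. Hence
$\phi_\zeta=\psi_\zeta$ is triangular, and therefore tame.

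Surjectivity rests on the next proposition, which is proved in
Sections~\ref{sect:I} and~\ref{sect:II}.

\begin{prop}\label{prop:main}
If $d\geq 2$ and $\phi\in G_\theta$, then $\phi(x_2)$ and $\phi(x_3)$
belong to $k[x_2,x_3]$.
\end{prop}

Granting it, we finish the proof of Theorem~\ref{thm:main}. Put
$\partial=\partial/\partial x_1$. The definitions give
\begin{equation}\label{eq:partial}
\partial y_2=x_3^2,\qquad \partial y_1=1-x_3\theta'(y_2),\qquad
\partial^jy_1=-x_3^{2j-1}\theta^{(j)}(y_2)\quad(j\geq 2).
\end{equation}
Let $d\geq 2$ and $\phi\in G_\theta$. By Proposition~\ref{prop:main},
$\alpha:=\partial\phi(x_1)$ divides the Jacobian determinant of $\phi$.
So $\alpha\in k^\times$, and
$\partial\circ\phi=\alpha\,\phi\circ\partial$ by the chain rule. Since
$\phi(y_1)=y_1$, we get
\[
\partial^jy_1=\alpha^j\phi(\partial^jy_1)\qquad(j\geq 1).
\]
For $j=d$, this reads $x_3^{2d-1}=\alpha^d\phi(x_3)^{2d-1}$. Hence
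$\phi(x_3)=\zeta x_3$ for some $\zeta\in k^\times$. For $j=1$, reduction
modulo $x_3$ now gives $\alpha=1$. Therefore
\begin{equation}\label{eq:theta}
\theta^{(j)}(y_2)=\zeta^{2j-1}\theta^{(j)}(\phi(y_2))\qquad(1\leq j\leq d).
\end{equation}
The case $j=d$ gives $\zeta^{2d-1}=1$. As
$\theta^{(d-1)}(z)=d!\,u_d(z-\kappa)$, the case $j=d-1$ then gives
$\phi(y_2)-\kappa=\zeta^2(y_2-\kappa)$. Thus \eqref{eq:theta} is an
identity in $k[y_2]$, and at $y_2=\kappa$ it says that
$u_j=\zeta^{2j-1}u_j$. So $\zeta\in T_\theta$, and $\phi=\phi_\zeta$ by
\eqref{eq:psi}. \qed

\section{Shestakov-Umirbaev theory}\label{sect:SU}

We order $\Z^3$ lexicographically, and put $\e=(1,0,0)$ and
$\s=(1,1,1)$. For $0\neq g\in\kx$, let $\deg g$ be the greatest exponent
$(i_1,i_2,i_3)$ of a monomial appearing in $g$, and let
$\deg 0=-\infty$. These degrees form a well-ordered set. For a subset
$S$ of $\kx$, we write $\deg S=\{\deg g\mid g\in S\}$. The degree of a
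differential form
$\sum g_{i_1\cdots i_r}\,\dd x_{i_1}\wedge\cdots\wedge\dd x_{i_r}$, where
$i_1<\cdots<i_r$, is the maximum of the degrees of the polynomials
$g_{i_1\cdots i_r}x_{i_1}\cdots x_{i_r}$. Then
\[
\deg\dd g\leq\deg g,\qquad \deg g\omega=\deg g+\deg\omega,\qquad
\deg\omega\wedge\eta\leq\deg\omega+\deg\eta,
\]
and a nonzero $2$-form has positive degree.

If $(f_1,f_2,f_3)$ is an automorphism, then
$\dd f_1\wedge\dd f_2\wedge\dd f_3$ has degree $\s$. Multiplying this
form by $\partial g/\partial f_3$ gives
$\dd f_1\wedge\dd f_2\wedge\dd g$. Hence
\begin{equation}\label{eq:chain}
\deg\dd f_1\wedge\dd f_2\geq
\deg\frac{\partial g}{\partial f_3}-\deg g+\s\qquad(0\neq g\in\kx).
\end{equation}

The following lemma is a weak form of the Shestakov-Umirbaev inequality
\cite[Theorem~3]{SU1}, as generalized in \cite[Theorem~2.1]{K1}. We
include a proof. As in those papers, it goes by repeated
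differentiation.

\begin{lem}\label{lem:ineq}
Let $g,h\in\kx$ be algebraically independent over $k$, and put
$\delta=\deg\dd g\wedge\dd h-\deg h$. Let $p\geq 1$ be an integer such
that $i\deg g\notin\Z\deg h$ for $0<i<p$. If $0\neq H\in k[g,h]$ has
degree $n$ as a polynomial in $g$, and $m=\lfloor n/p\rfloor$, then
\[
\deg H\geq(n-m)\deg g+m\delta.
\]
\end{lem}

\begin{proof}
Let $E$ be the operator $g\,\partial/\partial g$ on $k[g,h]$. Since
$E(P)\,\dd g\wedge\dd h=g\,\dd P\wedge\dd h$, it raises degrees by at
most $\deg g-\delta$, and $\deg g-\delta\geq 0$. Write
$H=\sum c_{ij}g^ih^j$, and let $\mu$ be the greatest degree of a term of
this sum. Then $\mu\geq n\deg g$. In two different terms of degree
$\mu$, the exponents of $g$ differ by at least $p$. So these exponents
are $i_0<\cdots<i_r$ with $r\leq m$. Let
$\lambda_0,\ldots,\lambda_r\in k^\times$ be the coefficients of the
monomial $\x^\mu$ in the corresponding terms. The coefficient of
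$\x^\mu$ in $E^t(H)$ is $\sum_l\lambda_li_l^t$. By Vandermonde's
determinant, it is nonzero for some $0\leq t\leq r$. For this $t$,
\[
n\deg g\leq\mu=\deg E^t(H)\leq\deg H+m(\deg g-\delta).\qedhere
\]
\end{proof}

Next, we quote Kuroda's version of the reduction theorem of Shestakov
and Umirbaev. See \cite{Lamy} for another exposition of this theory.

\begin{thm}[{\cite[Theorems 2.1 and 4.2]{K2}}]\label{thm:SU}
Let $(f_1,f_2,f_3)$ be a tame automorphism with
$\deg f_1+\deg f_2+\deg f_3>\s$. After a permutation of the indices, one
of the following holds.

\noindent{\rm (E)} $\deg f_3\in\deg k[f_1,f_2]$.

\noindent{\rm (S)} $\deg f_1\geq\deg f_i$ for $i=2,3$, and there are
$g_1\in f_1+kf_3^2+kf_3$ and $g_2\in f_2+kf_3$ such that
$\deg g_2=\deg f_2$ and
\[
\deg\dd g_1\wedge\dd g_2\leq\deg f_2+\deg f_3-\deg f_1.
\]
\end{thm}

In the terminology of \cite{K2}, Theorem~2.1 there provides an
elementary reduction or a Shestakov-Umirbaev reduction, for the weight
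given by the standard basis of $\Z^3$. The former gives (E). In the
latter case, (P1) and (P2) there give
$\deg f_3\geq\deg g_1-\deg g_2+\deg\dd g_1\wedge\dd g_2$, and (S)
follows from (SU1), (SU2) and (P7).

We use the theorem through the following consequence, which is a
variant of \cite[Chapter~5, Lemma~2.4]{K3}.

\begin{lem}\label{lem:criterion}
Let $(f_1,f_2,f_3)$ be as in Theorem~{\rm\ref{thm:SU}}. Assume that
$\deg f_1>\deg f_i$ for $i=2,3$, that $\deg f_1\notin\deg k[f_2,f_3]$,
and that neither of $\deg f_2$ and $\deg f_3$ is an integer multiple of
the other. Then {\rm (S)} holds, possibly after interchanging $f_2$ and
$f_3$. In particular, $\deg f_1<\deg f_2+\deg f_3$.
\end{lem}

\begin{proof}
A permutation for which (S) holds must fix the index $1$. So, by
Theorem~\ref{thm:SU} and symmetry, we may assume that $\deg f_3=\deg H$
for some $H\in k[f_1,f_2]$. By the assumptions, $H\notin k[f_2]$ and
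$\deg f_1\notin\Z\deg f_2$. Apply Lemma~\ref{lem:ineq} with
$(g,h,p)=(f_1,f_2,2)$. Here $n\geq 1$, and $m\geq 1$ because
$\deg H<\deg f_1$. Since $n-m\geq m$, we get
\[
\deg f_3\geq m(\deg f_1-\deg f_2+\deg\dd f_1\wedge\dd f_2).
\]
The factor in parentheses is positive. Hence (S) holds with $g_1=f_1$
and $g_2=f_2$.
\end{proof}

\section{Proof (I)}\label{sect:I}

Let $d\geq 2$, and suppose that $\phi=(z_1,z_2,z_3)\in G_\theta$ is a
counterexample to Proposition~\ref{prop:main}. We put
\[
c=z_3,\quad v=\phi(y_2),\quad \omega=\dd z_2\wedge\dd z_3,\quad
C=\deg c,\quad V=\deg v,\quad \delta=\deg\omega-C.
\]
If $\deg\omega<\e$, then $\omega$ is a nonzero multiple of
$\dd x_2\wedge\dd x_3$. Then $\dd z_i\wedge\omega=0$ forces
$\partial z_i/\partial x_1=0$ for $i=2,3$, contrary to our supposition.
Thus
\begin{equation}\label{eq:e}
\delta+C\geq\e.
\end{equation}

\begin{lem}\label{lem:key}
We have $(d-1)C<d\delta$ and $V<\delta+\e$.
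\end{lem}

\begin{proof}
Apply $\phi$ to the first two formulas of \eqref{eq:partial}. Since
$\phi(y_1)=y_1$, we obtain
\[
\frac{\partial v}{\partial z_1}=c^2,\qquad
\frac{\partial y_1}{\partial z_1}=1-c\,\theta'(v).
\]
So \eqref{eq:chain}, with $g=v$ and with $g=y_1$, yields
\[
\delta\geq C-V+\s,\qquad \delta\geq(d-1)V-\deg y_1+\s.
\]
The highest term of $y_1$ as a polynomial in $x_1$ is
$-u_dx_3^{2d-1}x_1^d$. Hence $\deg y_1=(d,0,2d-1)$, and
$\deg y_1-\s=(d-1,-1,2d-2)<(d-1)\e$. As $\s>\e$, we conclude that
\[
(d-1)(C-\delta)<(d-1)(V-\e)<\delta.
\]
This gives $(d-1)C<d\delta$. In particular $\delta>0$, and so
$V-\e<\delta$.
\end{proof}

By the lemma, $C<2\delta$. Hence $3\delta>\e$ by \eqref{eq:e}, so the
first component of $\delta$ is positive.

Now we normalize $\phi$. Choose $b=z_2-c\,h(c)$, with $h\in k[z]$, of
least degree. Then choose $a\in z_1+k[b,c]$ of least degree. The triple
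$(a,b,c)$ is the composite of $\phi$ and a triangular automorphism, so
it is tame. Put $A=\deg a$ and $B=\deg b$. Since
$\omega=\dd b\wedge\dd c$, we have $B\geq\delta$. We also have
\begin{equation}\label{eq:min}
A\notin\deg k[b,c],\qquad B\notin\Z C,\qquad C\notin\Z B.
\end{equation}
The first two statements hold by minimality. The third holds because
$0<C<2\delta\leq 2B$ and $C\neq B$.

Put $F=\phi(f)+h(c)=z_1c+\theta(z_2)+h(c)$. Since $v=z_2+c\,\phi(f)$, we
can write
\begin{equation}\label{eq:F}
v=b+cF,\qquad F=ac+G,\qquad G\in\theta(b)+h(0)+c\,k[b,c].
\end{equation}
As a polynomial in $b$, the element $G$ has degree $n\geq d$.
Lemma~\ref{lem:ineq} for the pair $(b,c)$ and $p=2$, together with
$B\geq\delta>0$, gives $\deg G\geq B+(d-1)\delta$. By \eqref{eq:e} and
Lemma~\ref{lem:key}, it follows that
\[
\deg cG\geq B+\delta+C\geq B+\e>\max\{B,V\}.
\]
Since $c^2a=v-b-cG$, we conclude that
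\begin{equation}\label{eq:A}
A+C=\deg G\geq B+(d-1)\delta.
\end{equation}
In particular, $A+B+C\geq 3\delta>\s$.

Assume that $d\geq 4$. Then $(d-1)^2>2d$, so Lemma~\ref{lem:key} gives
$(d-1)\delta>2C$. Hence $A>B+C$ by \eqref{eq:A}. In view of
\eqref{eq:min}, this contradicts Lemma~\ref{lem:criterion} for
$(a,b,c)$. Thus Proposition~\ref{prop:main} and Theorem~\ref{thm:main}
are proved for $d\geq 4$, and with them Kuroda's theorem. \qed

\section{Proof (II)}\label{sect:II}

We now treat $d=2,3$. Everything in Section~\ref{sect:I} except its
last paragraph remains in force. The inequality $A>B+C$ is no longer
available, so we use the full statement of (S). Subscripts $a$, $b$, $c$
denote partial derivatives in the coordinates $(a,b,c)$. Thus
\[
F_a=c,\qquad F_b=G_b\in\theta'(b)+c\,k[b,c],\qquad F_c=a+G_c.
\]
By Lemma~\ref{lem:ineq} with $p=2$, each element of
$k[b,c]\setminus k[c]$ has degree at least $B$. In particular,
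\begin{equation}\label{eq:Gb}
\deg H\geq B\quad\text{for every }H\in G_b+c\,k[b,c].
\end{equation}
From $cF=v-b$ and $V<\delta+\e\leq B+\e$, we get
\begin{equation}\label{eq:degF}
\deg F<B-C+\e.
\end{equation}

\begin{lem}\label{lem:BC}
We have $B>C$.
\end{lem}

\begin{proof}
Suppose that $B<C$. Then $V=C+\deg F$, and $0<\deg F<\e$ by
\eqref{eq:degF}. So the first component of $\deg F$ is zero, while that
of $C$ is positive because $C>\delta$. Hence $dC<dV<(d+1)C$. Applying
$\phi$ to \eqref{eq:f} gives
\[
y_1c=F-h(c)-\theta(v).
\]
Therefore $\deg y_1+C$ equals $dV$, or $lC$ for an integer $l\geq d+1$.
The latter is impossible, since the components of
$\deg y_1=(d,0,2d-1)$ are coprime. Thus
\[
(d,0,2d-1)=(d-1)C+d\deg F,
\]
which forces $\deg F=(0,0,1)$. So $F$ is a linear polynomial in $x_3$,
and $\dd F$ vanishes nowhere. But $F_a$, $F_b$ and $F_c$ have a common
zero over an algebraic closure of $k$: take $c=0$, a root of $\theta'$
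for $b$, and $a=-G_c$. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:AB}
If $A<B$, then $A>C$ and $B\notin\deg k[a,c]$.
\end{lem}

\begin{proof}
We have $\deg G=A+C<2B$. If $2B\notin\Z C$, then Lemma~\ref{lem:ineq}
with $p=3$ would give $\deg G\geq(n-\lfloor n/3\rfloor)B\geq 2B$. Hence
$2B\in\Z C$, and so $2B\geq 3C$ by Lemma~\ref{lem:BC}. Since
$2\delta>C$, \eqref{eq:A} yields $A\geq B-C+\delta>C$.

Next, put $\delta'=\deg\dd a\wedge\dd c-C$. By \eqref{eq:Gb},
$v_b=1+cG_b$ has degree at least $B+C$. So \eqref{eq:chain} and
Lemma~\ref{lem:key} give
\[
\delta'\geq B-V+\s>B-\delta\geq 0.
\]
Let $0\neq H\in k[a,c]$, and recall that $A\notin\Z C$. If $H$ has
degree at least two in $a$, then Lemma~\ref{lem:ineq} with $p=2$ gives
\[
\deg H\geq A+\delta'>(B-C+\delta)+(B-\delta)>B.
\]
Otherwise, $\deg H$ equals $iC$ or $A+iC$ for an integer $i\geq 0$.
Neither equals $B$, because $B\notin\Z C$ and $A<B<A+C$.
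\end{proof}

Note that $A\neq B$ by \eqref{eq:min}. By \eqref{eq:min} and the two
lemmas, $C$ is the smallest of the three degrees, and
Lemma~\ref{lem:criterion} applies with $f_1=a$ if $A>B$, and with
$f_1=b$ if $A<B$. Hence the two remaining elements of $\{a,b,c\}$ can be
labeled $f_2$ and $f_3$ in such a way that
\[
g_1=f_1+\alpha f_3^2+\gamma f_3\quad\text{and}\quad g_2=f_2+\beta f_3
\]
satisfy $\deg g_2=\deg f_2$ and
\begin{equation}\label{eq:small}
\deg\dd g_1\wedge\dd g_2\leq C-|A-B|
\end{equation}
for some $\alpha,\beta,\gamma\in k$. Here $|A-B|=\max\{A-B,B-A\}$.

In the coordinates $(g_1,g_2,f_3)$, the partial derivative with respect
to $f_3$ is
\[
D=\frac{\partial}{\partial f_3}-\beta\frac{\partial}{\partial f_2}
-q\frac{\partial}{\partial f_1},\quad\text{where }q=2\alpha f_3+\gamma,
\]
and the right-hand side refers to the coordinates $(f_1,f_2,f_3)$. By
\eqref{eq:chain}, \eqref{eq:degF} and \eqref{eq:small}, we have
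\begin{equation}\label{eq:DF}
\deg D(F)<B-|A-B|\leq\min\{A,B\}.
\end{equation}
We show that no choice of $f_3$ is possible.

If $f_3=c$, then $D(F)\in a+k[b,c]$. So $\deg D(F)\geq A$ by the choice
of $a$, which contradicts \eqref{eq:DF}. In the other two cases
$f_2=c$, and $\beta=0$ because $\deg g_2=C<\deg f_3$.

If $f_3=b$, then $f_1=a$ and $D(F)=G_b-qc$ with $q\in k[b]$. So
$\deg D(F)\geq B$ by \eqref{eq:Gb}, which contradicts \eqref{eq:DF}.

If $f_3=a$, then $f_1=b$ and $D(F)=c-qG_b$. Since $\deg G_b\geq B>C$,
\eqref{eq:DF} forces $q=0$. Then $(g_1,g_2)=(b,c)$, and
$\dd g_1\wedge\dd g_2=\omega$ has degree $C+\delta>C$. This contradicts
\eqref{eq:small}.

Therefore Proposition~\ref{prop:main} and Theorem~\ref{thm:main} hold
for every $d\geq 2$. \qed

\section*{Conclusion}

The condition $d\geq 2$ cannot be removed. For $d=1$, we have
$y_1=x_1(1-u_1x_3)-u_1\theta(x_2)$. Then $(x_1,y_1,x_3)$ is elementary,
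and so $G_\theta$ is infinite.

In the Conclusion of \cite{K3}, Kuroda asks the following.

\begin{q}[Kuroda]
Does every wild automorphism of $\kx$ have a quasi-totally wild entry?
\end{q}

Corollary~\ref{cor:main} shows that the answer is affirmative for
$(y_1,y_2,y_3)$ whenever $d\geq 2$, and in particular for Nagata's
automorphism. We do not know the answer in general.

Kuroda \cite{K4} has recently extended the reduction theorem to fields
of characteristic at least seven. Our proof uses characteristic zero in
Lemma~\ref{lem:ineq} and in the derivatives of $\theta$, so it does not
settle the next question.

\begin{q}
For which $\theta$ is $G_\theta$ finite over such a field?
\end{q}

\end{document}
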